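# AN UPPER BOUND ON THE CORRELATION LENGTH FOR LEVEL-SET PERCOLATION OF THE GAUSSIAN FREE FIELD

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the excursion sets of the Gaussian free field on $\mathbb Z^d$, $d\ge3$. We show that at distance $\varepsilon$ from the critical level, on either side, the off-critical behavior sets in at scales no larger than $\exp(\varepsilon^{-100})$. The known proofs of sharpness of the phase transition give no such bound in these models. As an application, we extend the capacity asymptotics for the disconnection of a convex body to levels that approach the critical one as the body grows.

## 0 Introduction

The vacant set of random interlacements and the excursion sets of the Gaussian free field are the two basic percolation models with strong correlations. In their percolative phase, the cost of disconnecting a large body is governed by its capacity. Li and Sznitman [15] found the mechanism for interlacements: one tilts the model to its critical level around the body. Upper bounds for interlacements, and both bounds for the free field, were obtained in [18], [19], [23], [24]. These bounds match because the phase transitions are sharp, see [8] for the free field and [9], [13] for interlacements.

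The proofs in [8] and [9] argue by contradiction. They do not say how large a box must be before a level at distance $\varepsilon$ from criticality looks subcritical or supercritical. The lack of quantitative information near the critical point is emphasized in Section 1.2 of [9]. In this article we bound this scale for the free field, in every dimension $d\ge3$.

Let $\varphi$ be the centered Gaussian field on $\mathbb Z^d$ whose covariance $g$ is the Green function of the simple random walk. We set $E^{\ge h}=\{x:\varphi_x\ge h\}$, and write $h_*$ for the critical level for the percolation of $E^{\ge h}$, which is finite by [22]. Let $B_r$ and $S_r$ be the sup-norm ball and sphere of radius $\lfloor r\rfloor$ around the origin, and

$$\pi_h(r)=\mathbb P[\text{a path in }E^{\ge h}\text{ joins }0\text{ to }S_r]. \tag{0.1}$$

For $h'\le h$, the local uniqueness event $\mathcal G_N(h,h')$ requires that

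- a path in $E^{\ge h}$ joins $B_{N/5}$ to $S_{N/2}$, and
- any two connected subsets of $E^{\ge h}\cap B_N$ with diameter at least $N/10$ are joined in $E^{\ge h'}\cap B_{2N}$.

Our main result is the following.

**Theorem 0.1.** *Let $\varepsilon_N=(\log N)^{-1/100}$. For all $N\ge N_0(d)$,*

$$\pi_{h_*+\varepsilon_N}(N)\le \exp(-N^{1/10}), \tag{0.2}$$

*and for all $h\in[h_*-1,h_*-\varepsilon_N]$,*

$$\mathbb P[\mathcal G_N(h,h-\varepsilon_N)]\ge 1-\exp\big(-\tfrac12(\log N)^2\big). \tag{0.3}$$

Thus the correlation length, understood as the scale beyond which these estimates hold, is at most $\exp(|h-h_*|^{-100})$ near $h_*$. We have not optimized the exponent.

The theorem lets us follow the disconnection problem towards the critical point. Let $K\subset(-M,M)^d$ be a compact convex set with non-empty interior, and let $K_N$ be the set of sites within sup-distance $1$ of $NK$. We write $\mathcal D_N^h$ for the event that no path in $E^{\ge h}$ joins $K_N$ to $S_{MN}$.

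**Theorem 0.2.** *If $(h_N)$ is bounded and $(h_*-h_N)/\varepsilon_N\to\infty$, then*

$$\lim_{N\to\infty}\frac{\log\mathbb P[\mathcal D_N^{h_N}]}{(h_*-h_N)^2N^{d-2}}=-\frac1{2d}\,\mathrm{cap}_{\mathbb R^d}(K), \tag{0.4}$$

*where $\mathrm{cap}_{\mathbb R^d}$ is the Brownian capacity.*

For a constant sequence, (0.4) follows from [23], [18] and [8].

The closest precedent for Theorem 0.1 is the bound $\exp(C\varepsilon^{-2})$ of Duminil-Copin, Kozma and Tassion [10] for Bernoulli percolation. For the free field, Muirhead [16] proved a power-law lower bound on the density of the infinite cluster, which does not control the correlation length. On the cable system, where the model is integrable, critical exponents are known [7]. To our knowledge, no upper bound was available for the excursion sets on $\mathbb Z^d$. Our bound is far from the predicted power law, and we have not been able to treat interlacements, see Remark 5.1. We do not use [8], so the proof also gives another derivation of the sharpness of the transition.

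We now outline the proof. Its core is Theorem 4.2: a polynomial lower bound on $\pi_h(r)$ for $r$ up to $N$ implies local uniqueness at scale $N$, at a level lower by a negative power of $\log N$. There are three steps.

First, we add to the excursion set a sparse independent family of fully open boxes, whose size is a power of $\log N$. We show that a small change of level compensates for this addition. The comparison is of Aizenman–Grimmett type [1], and the surgery behind it is a relative of the bridging lemma of [8]. It replaces the interpolation over scales of [8]: the added boxes are large enough to jump over the region where an explored cluster biases the field.

Second, we construct paths in long thin tubes. We double the length of a tube by gluing two paths, which lowers the probability, and then restore the probability by a sharp threshold argument. The steering comes from Grimmett and Marstrand [14]. Talagrand's inequality [25] is used for a related purpose in [10], and alternating sharp thresholds with gluing appears in [12].

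Third, many parallel tubes allow a large cluster to grow in any direction. It then passes close to any other large cluster at many places, and merges with it, as in [4].

Section 1 collects preliminary estimates. Sections 2, 3 and 4 carry out the three steps, and Section 5 proves the two theorems.

The letters $c,C$ denote positive constants that may change from line to line, while numbered constants are fixed. They depend only on $d$, except in the proof of Theorem 0.2, where they may depend on the sets involved. Throughout, $N$ is assumed large.

## 1 Some useful facts

In this section we introduce a finite-range approximation of the field, and prove three estimates on connection probabilities.

Distances and diameters refer to the sup-norm unless stated otherwise. We write $B(x,r)$ and $S(x,r)$ for translates of $B_r$ and $S_r$, and $U^{(r)}$ for the set of sites within distance $r$ of $U$. Paths are nearest-neighbor paths, and a rectangle is a product of integer intervals.

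One knows that $g(x,y)\sim d\,G(x-y)$ as $|x-y|\to\infty$, where $G$ is the Green function of Brownian motion. In particular $g(x,y)\le C/(1+|x-y|)$.

For a finite set $Z$, the Markov property gives $\varphi=f+\psi$. Here $f=\mathbb E[\varphi\mid\varphi|_Z]$ is harmonic off $Z$, and $\psi$ is an independent centered Gaussian field whose covariance is the killed Green function $g_{Z^c}$. For $x\notin Z$,

$$g_{Z^c}(x,x)\ge1,\qquad g(x,x)-g_{Z^c}(x,x)\le C/d(x,Z). \tag{1.1}$$

Both $\varphi$ and $\psi$ have non-negative covariances, so they satisfy the FKG inequality [21].

The first lemma is an instance of the method of [2].

**Lemma 1.1.** *One can realize $\varphi$ together with i.i.d. variables $(\zeta_z)_{z\in\mathbb Z^d}$ and centered Gaussian fields $\varphi^r$, $r\ge2$, invariant in law under the symmetries of $\mathbb Z^d$, so that:*

1. *$\varphi^r_x$ is a function of $(\zeta_z)_{z\in B(x,r-1)}$;*
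2. *$\varphi-\varphi^r$ is independent of $\varphi^r$, and has variance at most $C/r$ at each site.*

*Proof.* For $x=\cos\theta$, set $p_k(x)=\big(\frac{\sin(k\theta/2)}{k\sin(\theta/2)}\big)^2$. This is a polynomial in $x$ of degree $k-1$. One has $p_1=1$ and $p_k-p_{2k}=\frac12k^2p_k^2\,(1-x)$. Hence, for $-1\le x<1$,

$$\frac1{1-x}=\sum_{k=1,2,4,\dots}\tfrac12k^2p_k(x)^2 .$$

Let $P$ be the transition operator of the walk, and let $W_k$ be independent fields of i.i.d. standard Gaussians. Then $\varphi=\sum_k 2^{-1/2}k\,p_k(P)W_k$ has covariance $g$. Let $\varphi^r$ be the sum over $k<r$, and $\zeta_z=(W_k(z))_k$.

The part of the series starting at $k$ equals $p_k(x)/(1-x)$, and $p_k(x)\le\min\{1,2k^{-2}(1-x)^{-1}\}$. By Fourier transform, the corresponding variance is at most

$$C\int_{[-\pi,\pi]^d}\min\{1,(k|\theta|)^{-2}\}\,|\theta|^{-2}\,d\theta\le C/k.\qquad\square$$

Next comes a standard renormalization, in which we keep track of the levels.

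**Lemma 1.2.** *If $r$ is large and $\pi_h(r)<r^{-d}$, then $\pi_{h+Cr^{-1/4}}(L)\le\exp(-L^{1/10})$ for all $L\ge r^2$.*

*Proof.* Let $L_k=10^kr$, $h^{(0)}=h$ and $h^{(k+1)}=h^{(k)}+2L_k^{-1/4}$. Let $a_k$ be the probability that $B_{L_k}$ is joined to $S_{2L_k}$ at level $h^{(k)}$, so that $a_0\le C/r$.

A crossing at scale $L_{k+1}$ contains crossings at scale $L_k$ around two points of $L_k\mathbb Z^d$, one on $S_{10L_k}$ and one on $S_{20L_k}$. The corresponding events for $\varphi^{L_k}$ are independent. By Lemma 1.1,

$$a_{k+1}\le c_0a_k^2+\exp(-L_k^{2/5}).$$

By induction, $c_0a_k\le\frac12\,2^{-2^k}$ when $r$ is large. Since $2^k\ge(L_k/r)^{3/10}$, the claim follows by taking the largest $k$ with $2L_k\le L$. $\square$

We set

$$t=\log N,\qquad \eta=t^{-1/80},\qquad \Gamma=\exp(\eta^{-3}),\qquad R=\lceil t^7\rceil. \tag{1.2}$$

Note that $\Gamma$ exceeds any fixed power of $t$. We write $\omega_h=\{x:\varphi^R_x\ge h\}$. By Lemma 1.1,

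$$\mathbb P\big[\,|\varphi-\varphi^R|>t^{-2}\text{ somewhere in }B_{N^2}\big]\le e^{-t^2}. \tag{1.3}$$

We say that $h_0\in[h_*-2,h_*+2]$ is *admissible at scale $N$* if

$$\pi_{h_0}(r)\ge r^{-d}\quad\text{for all integers } r\in[t,N]. \tag{1.4}$$

**From here until the end of Section 4, $h_0$ is admissible at scale $N$.**

**Lemma 1.3.** *Let $1\le r\le N$, and let $Q$ be a rectangle whose sides have between $r$ and $3r$ sites. Any two sites of $Q$ are joined in $E^{\ge h_0}\cap Q$ with probability at least $\exp(-C\log^2(rt))$.*

*Proof.* By (1.4) and monotonicity, $\pi_{h_0}(k)\ge(2kt)^{-d}$ for $1\le k\le N$. So some $y$ with $y_1=k$ is joined to $0$ in $B_k$ with probability at least $(kt)^{-C}$. Reflecting in $\{x_1=k\}$ and using FKG, we join $0$ to $2ke_1$ in $B_{3k}$ with probability at least $(kt)^{-C}$. A unit step has probability at least $c$. Hence $x$ is joined to $x\pm ke_i$ in $B(x,2k)$ with probability at least $(kt)^{-C}$, for all $1\le k\le N$.

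Any site of $Q$ can be moved to the center of $Q$ by $C\log(2r)$ moves of two kinds: unit steps in $Q$, and jumps $x\to x\pm ke_i$ with $B(x,2k)\subset Q$. Indeed, a bounded number of such moves doubles the distance to $Q^c$, until this distance is of order $r$. We conclude with FKG. $\square$

The last lemma is our sharp threshold estimate. It combines the averaging trick of [3] with the hypercontractive argument of [25] and [5], applied to the threshold level as in [17].

**Lemma 1.4.** *Let $D$ be finite, $T\subset D$, and $m\ge2$. Suppose that $0$ is joined to $T$ in $E^{\ge h}\cap D$ with probability at least $p>0$. Then, with probability at least $19/20$, the box $B_m$ is joined to $T^{(m)}$ in $E^{\ge h'}\cap D^{(m)}$, where*

$$h'=h-C\log(2/p)/\sqrt{\log m}.$$

*Proof.* Let $\tau_z$ be the largest level at which $z$ is joined to $z+T$ in $z+D$. Almost surely $\tau_z=\varphi_{\xi_z}$ for a unique site $\xi_z$, and $\partial_x\tau_z=1\{\xi_z=x\}$. For $\beta>0$, set

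$$\Phi=|B_m|^{-1}\sum_{z\in B_m}e^{\beta\tau_z}.$$

Then $\partial_x\Phi\ge0$ and $\sum_x\partial_x\Phi=\beta\Phi$. By translation invariance,

$$\mathbb E[\partial_x\Phi]=\frac{\beta}{|B_m|}\sum_{z\in B_m}\mathbb E\big[e^{\beta\tau_0},\,\xi_0=x-z\big]\le\frac{\beta\,\mathbb E[\Phi]}{|B_m|}. \tag{1.5}$$

If $(P_u)$ is the Ornstein–Uhlenbeck semigroup of the Gaussian vector involved, then (see [5])

$$\mathrm{Var}\,\Phi=\int_0^\infty e^{-u}\sum_{x,y}g(x,y)\,\mathbb E[\partial_x\Phi\;P_u\partial_y\Phi]\,du .$$

Let $r=\lfloor\sqrt m\rfloor$. The pairs with $|x-y|>r$ contribute at most $Cr^{-1}\beta^2\mathbb E[\Phi^2]$.

For the other pairs, tile $\mathbb Z^d$ by cubes $b$ of side $r$, and set $\Phi_b=\sum_{x\in b}\partial_x\Phi$. Let $\vartheta=\tanh(u/2)$. By the Cauchy–Schwarz inequality, hypercontractivity and Hölder's inequality, these pairs contribute to the sum at most

$$C\sum_b\|P_{u/2}\Phi_b\|_2^2\le C\sum_b\|\Phi_b\|_{1+e^{-u}}^2\le C\Big(\sum_b\|\Phi_b\|_1^2\Big)^{\vartheta}\Big(\sum_b\|\Phi_b\|_2^2\Big)^{1-\vartheta}.$$

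By (1.5), this is at most $Cm^{-d\vartheta/2}\beta^2\mathbb E[\Phi^2]$. Integrating in $u$, we find

$$\mathrm{Var}\,\Phi\le C\beta^2\,\mathbb E[\Phi^2]/\log m .$$

Choose $\beta=c\sqrt{\log m}$ so that $\mathrm{Var}\,\Phi\le\mathbb E[\Phi^2]/100$. By Chebyshev's inequality, $\Phi\ge\frac12\mathbb E[\Phi]\ge\frac p2e^{\beta h}$ with probability at least $19/20$. On this event some $\tau_z$ is at least $h-\beta^{-1}\log(2/p)$. $\square$

## 2 Wired boxes

In this section we enhance the model with independent open boxes, and show in Proposition 2.1 that the enhancement is worth less than a small change of level. We then explain how the boxes are used for gluing.

Given $q\in[0,1]$, declare each $z\in\mathbb Z^d$ *wired* with probability $q$, independently of everything else. Let $\mathcal W_q$ be the union of the boxes $B(z,3R)$ over the wired sites $z$.

Let $n_0=\lceil t^3\rceil$, and let $k_0$ be the least integer with $2^{k_0}>2n_0$. We set

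$$r_k=200^{k_0-k}R\quad(0\le k\le k_0),\qquad \rho=1000\,r_0 . \tag{2.1}$$

Thus $k_0\le C\log t$ and $\rho\le t^C$.

Let $D\subset B_{2N}$ be a rectangle whose sides all have length at least $\rho$. We consider *terminals* $A,A'$ of one of two kinds:

- **(a)** deterministic connected subsets of $D$ with diameter at least $\rho$, in which case we put $h_1=h_0$;
- **(b)** the components of two given sites in $E^{\ge h_1}\cap D$, for some $h_1\le h_0$.

Let $F(h,q)$ be the event that $A$ and $A'$ lie in different components of $(E^{\ge h}\cup\mathcal W_q\cup A\cup A')\cap D$. In case (b) we also require that both terminals have diameter at least $N/10$.

**Proposition 2.1.** *If $h_0-\frac12\le h\le\min\{h_0-2\eta,\,h_1-\eta\}$ and $q\le t^{-2}\Gamma^{-1}$, then*

$$\mathbb P[F(h-t^{-2},0)]\le\mathbb P[F(h,q)]+e^{-t^2}. \tag{2.2}$$

The proof connects two clusters that come close to each other. It must avoid the places where their exploration has revealed atypical values of the field. The next lemma provides the route.

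**Lemma 2.2.** *Let $z\in D$, and let $X,Y\subset D$ be connected sets of diameter at least $\rho$ that both meet $B(z,r_0)$. Let $O\subset(X\cup Y)^{(R)}$ be covered by fewer than $2^{k_0}$ balls of radius $R$.*

*Then there are rectangles $Q_i=B(p_i,\rho_i)\cap D$, $0\le i\le j\le Ck_0$, with $p_i\in D$ and $\rho_i\ge R$, such that consecutive ones intersect, $Q_0$ meets $X$, $Q_j$ meets $Y$, and*

$$B(p_i,2\rho_i)\subset B(z,\rho)\setminus O\quad\text{for all } i.$$

*Proof.* Let $\mathcal O$ be the set of centers of the covering balls. A *$k$-box* is a set $B(p,r_k)\cap D$ with $p\in D$. It is

- *light* if $B(p,200r_k)$ contains at most $2^{-k}|\mathcal O|$ points of $\mathcal O$;
- *near $X$* if $d(p,X)\le4r_k$, and similarly for $Y$;
- *safe* if $B(p,2r_k)\cap O=\emptyset$.

A box that is near neither $X$ nor $Y$ is safe, since $r_k\ge R$.

We construct by induction on $k$ a chain of at most $1+Ck$ boxes in which consecutive boxes intersect. Its first box is a light $k$-box near $X$, its last box is a light $k$-box near $Y$, and the other boxes are safe. For $k=0$ we take the single box centered at $z$.

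We use the following fact. If $p\in D$ and $r\le120r_0$, any two sites of $S(p,r)\cap D$ are joined within this set by a path of length at most $Cr$. Indeed, for each coordinate at least one of the two corresponding faces of $S(p,r)$ meets $D$, and two such faces for different coordinates intersect in $D$.

Suppose the chain is given at stage $k<k_0$, and let $p,p'$ be the centers of its end boxes.

*Case 1: $|p-p'|\le100r_k$.* Both $X$ and $Y$ meet the spheres around $p$ of radii $110r_k$ and $120r_k$. The $r_k$-neighborhoods of these spheres are disjoint. So one of them contains at most half of the points of $\mathcal O\cap B(p,200r_k)$. Join $X$ to $Y$ along that sphere by a chain of at most $C$ new $(k+1)$-boxes centered on it. These boxes are light.

*Case 2: $|p-p'|>100r_k$.* The union $U$ of the inner boxes of the chain is connected. Both $X$ and $U$ meet the spheres around $p$ of radii $10r_k$ and $20r_k$. As in Case 1, we join $X$ to $U$ by at most $C$ new light $(k+1)$-boxes. We likewise join $U$ to $Y$ around $p'$, and link the two new chains through the old inner boxes.

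In both cases we obtain a chain from $X$ to $Y$ that begins and ends with new boxes. Keep its part from the last new box near $X$ to the first new box near $Y$ that does not precede it. All boxes in between are safe, which completes the induction.

At stage $k_0$, the balls of radius $200R$ around the two end centers contain no point of $\mathcal O$. We replace the end boxes by the concentric ones of radius $4R$. All centers lie in $B(z,200r_0)$, so the lemma follows. $\square$

*Proof of Proposition 2.1.* Write $F=F(h,q)$. We will show that for $h_0-1\le h\le\min\{h_0-2\eta,h_1-\eta\}$ and $q\le1/2$,

$$-\partial_q\mathbb P[F]\le\Gamma\,\partial_h\mathbb P[F]+e^{-t^2}. \tag{2.3}$$

Integrating along the segment from $(h-\Gamma q,0)$ to $(h,q)$ then gives (2.2).

*Step 1: the two derivatives.* Call $y\in D$ *pivotal* if, with all other variables fixed, $F$ holds when $\varphi_y<h$ and fails when $h\le\varphi_y<h_1$. Let $\iota_y$ be the expectation, on this event, of the conditional density of $\varphi_y$ at $h$ given the other variables. Differentiating a finite-dimensional Gaussian integral gives

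$$\partial_h\mathbb P[F]=\sum_{y\in D}\iota_y . \tag{2.4}$$

On $F$, let $X$ and $Y$ be the components of $A$ and $A'$. For $z\in D$, let $F_z$ be the event that $F$ holds and both $X$ and $Y$ meet $B(z,r_0)$. If wiring one more site destroys $F$, then $F_z$ holds for the point $z$ of $D$ closest to that site. By Russo's formula,

$$-\partial_q\mathbb P[F]\le CR^d\sum_{z\in D}\mathbb P[F_z]. \tag{2.5}$$

Let $\overline X$ be the union of $X$ and its neighbors in $D$, define $\overline Y$ likewise, and set $Z=\overline X\cup\overline Y$. Given $\mathcal W_q$, the event that $F$ holds and $X,Y$ take prescribed values depends only on $\varphi|_Z$. We condition on $\mathcal W_q$, $X$, $Y$ and $\varphi|_Z$, and write $\varphi=f+\psi$ as in Section 1.

*Step 2: the field $f$ is rarely large.* For any finite linear combination $\Lambda$ of coordinates and any $u>0$, the conditional Jensen inequality for exponential moments gives

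$$\mathbb P[F,\ \Lambda f\ge u]\le\exp\big(-u^2/(2\,\mathrm{Var}\,\Lambda\varphi)\big). \tag{2.6}$$

Let $\mathcal H_rf(x)$ be the mean of $f$ under the exit distribution from $B(x,r)$ of the walk started at $x$. It equals $f(x)$ when $d(x,Z)>r$, and $\mathrm{Var}\,\mathcal H_r\varphi(x)\le C/r$. Set

$$s=\lceil\eta^{-5/2}\rceil,\qquad\lambda=\log t.$$

Consider $n_0$ sites $x_i$ at mutual distance at least $R$. Since $n_0s\le R$, the variance of $\sum_i\mathcal H_s\varphi(x_i)$ is at most $Cn_0/s$. The variance of $\sum_i\pm\varphi_{x_i}$ is at most $Cn_0$. There are at most $\exp(Cn_0\log t)$ choices of sites in $B(z,\rho)$ and of signs, and both $\eta^2s$ and $\lambda^2$ are much larger than $\log t$.

By (2.6), the following therefore hold on $F_z$, outside an event of probability at most $3e^{-t^3}$:

- $|\mathcal H_{R/2}f|\le\eta$ on $B(z,\rho)$;
- neither $\{\mathcal H_sf<-\eta\}$ nor $\{|f|>\lambda\}$ contains $n_0$ sites of $B(z,\rho)$ at mutual distance at least $R$.

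When they hold, Lemma 2.2 applies to

$$O=\big\{x\in B(z,\rho):\ |f(x)|>\lambda,\ \text{ or }\ d(x,Z)>s\text{ and }f(x)<-\eta\big\}.$$

*Step 3: a path between the two clusters.* We work conditionally, in the situation just described. Choose sites $u_0\in X\cap Q_0$, $u_i\in Q_{i-1}\cap Q_i$ for $1\le i\le j$, and $u_{j+1}\in Y\cap Q_j$.

Let $\psi'$ be an independent centered Gaussian field with covariance $g-g_{Z^c}$, so that $\psi+\psi'$ is a free field. By (1.1), the probability that $\psi'>\eta$ at some site of $Q_i\setminus Z^{(s)}$ is at most $C\rho^de^{-c\eta^2s}$. By Lemma 1.3, with probability at least $\exp(-C\log^2t)$ there is thus a path in $Q_i$ from $u_i$ to $u_{i+1}$ whose sites outside $Z^{(s)}$ satisfy $\psi\ge h_0-\eta$. At these sites $\varphi\ge h_0-2\eta\ge h$.

By FKG, all these paths exist with probability at least $\exp(-C\log^3t)$. On their concatenation, let $u$ be the last site in $\overline X^{(s)}$, and $v$ the first site in $\overline Y^{(s)}$ that does not precede $u$. There are at most $t^C$ possible pairs. So there are fixed sites

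$$u\in\overline X^{(s)}\cap\textstyle\bigcup_iQ_i,\qquad v\in\overline Y^{(s)}\cap\bigcup_iQ_i$$

for which the following increasing event has probability at least $\exp(-C\log^3t)$: a path in $D$ joins $u$ to $v$, and its inner sites lie in $E^{\ge h}\setminus Z$.

Fix paths of length at most $ds$ from $u$ to $\overline X$ in $B(u,s)\cap D$, and from $v$ to $\overline Y$ in $B(v,s)\cap D$. On these two short paths and at their neighbors, $|f|\le\lambda$. By (1.1), each of their sites outside $Z$ lies in $E^{\ge h}$ with probability at least $e^{-C\lambda^2}$. By FKG, with probability at least $e^{-Cs\lambda^2}$ all these sites lie in $E^{\ge h}$ and the path from $u$ to $v$ exists.

Let $\lambda'=C'\lambda\sqrt s$ with $C'$ large. By a Gaussian tail bound, we lose at most a factor $2$ in also requiring $|\varphi|\le\lambda'$ on the short paths and at their neighbors.

We have obtained a path from $\overline X$ to $\overline Y$ whose sites outside $Z$ lie in $E^{\ge h}$. Let $y'$ be its first site in $\overline Y$, and $x'$ its last site in $\overline X$ up to and including $y'$. Then $x'\in\overline X\setminus X$ and $y'\in\overline Y\setminus Y$, and both lie on the short paths. Hence the following event $J(x',y')$ occurs:

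- $F$ holds when $\varphi_{x'},\varphi_{y'}$ are both given values below $h$;
- $F$ fails when they are both given values in $[h,h_1)$;
- $|\varphi|\le\lambda'$ at the neighbors of the set $\{x',y'\}$.

Removing the conditioning, we get

$$\mathbb P[F_z]\le3e^{-t^3}+e^{Cs\lambda^2}\sum_{x',y'\in B(z,\rho)\cap D}\mathbb P[J(x',y')]. \tag{2.7}$$

*Step 4: conclusion.* The event $J(x',y')$ does not depend on $\varphi_{x'},\varphi_{y'}$. On it, the conditional density of these variables given the others is at least $e^{-C\lambda'^2}$ on $[h-1,h+\eta]^2$. Moreover, either $x'$ is pivotal when $\varphi_{y'}\in[h-1,h)$, or $y'$ is pivotal when $\varphi_{x'}\in[h,h+\eta)$. Therefore

$$\iota_{x'}+\iota_{y'}\ge\eta\,e^{-C\lambda'^2}\,\mathbb P[J(x',y')].$$

The same bound holds, more simply, when $x'=y'$. We insert it in (2.7) and use (2.4) and (2.5). Since $t^Ce^{Cs\lambda^2}\le\Gamma$, this gives (2.3). $\square$

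For a random set $\omega$, we write $p(\omega;T,D)$ for the probability that a path in $\omega\cap D$ joins $0$ to $T$. We set

$$q_0=\Gamma^{-2}.$$

**Corollary 2.3.** *Let $h_0-\frac13\le h\le h_0-2\eta$. Let $D$ be a rectangle with $B_\rho\subset D\subset B_N$, and let $T\subset D\setminus B_{2\rho}$ be connected with diameter at least $\rho$. If $p=p(\omega_h\cup\mathcal W_{q_0};T,D)\ge\Gamma^{-20}$, then*

$$p\big(\omega_{h-3t^{-2}};T^{(2\rho)},D^{(2\rho)}\big)\ge p/\Gamma .$$

*Proof.* Apply (1.3), then Proposition 2.1 with terminals $B_\rho$ and $T$, then (1.3) again. With probability at least $p/2$, a path in $\omega_{h-3t^{-2}}\cap D$ joins $B_{\rho+1}$ to $T^{(1)}$. Choose the most likely starting point and translate it to the origin. $\square$

We now describe how the boxes are used. Call a non-empty finite random set $X$ *explored* if, given some randomness independent of $\varphi^R$, each event $\{X=X_0\}$ depends only on $\varphi^R$ restricted to $X_0^{(1)}$. Connected components are the basic example. For a pair or a sequence of sets, the definition is the same, with their union in place of $X_0$.

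By Lemma 1.1, when $X$ is explored we can construct a *fresh copy* $\omega'$ of $\omega_h$. This copy is independent of $X$ and of the wired sites, and

$$\omega'=\omega_h\quad\text{outside }X^{(3R)}. \tag{2.8}$$

Suppose a path of $\omega'$ meets $X^{(3R)}$, and let $z$ be its last site in this set. If $z$ is wired, then $X$ is joined to the end of the path by $B(z,3R)$ and sites of $\omega_h$. This has conditional probability $q_0$ when the wiring has intensity $q_0$ and has not yet been examined at $z$.

**Lemma 2.4.** *Let $h\le h_0-t^{-2}$ and $3R\le r\le\exp(2t^{9/20})$. Let $(X,Y)$ be an explored pair, and let $\mathcal W_{q_0}$ be independent of $(X,Y,\varphi^R)$. Suppose that $X$ contains $j$ sites $x_i$ at mutual distance at least $3r$, each within distance $r$ of $Y$.*

*Then $X$ and $Y$ are joined by $\omega_h\cup\mathcal W_{q_0}$ inside some $B(x_i,2r)$, except with conditional probability at most*

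$$\exp\big(-j\,q_0^2\,e^{-C\log^2(rt)}\big).$$

*Proof.* By Lemma 1.3 and (1.3), a fresh copy joins $x_i$ to $Y$ in $B(x_i,r)$ with probability at least $e^{-C\log^2(rt)}$. On such a path, consider the last site in $X^{(3R)}$, and the first site in $Y^{(3R)}$ that does not precede it. With probability at least $q_0^2$ both are wired, and then $X$ is joined to $Y$. The trials for different $i$ are independent. $\square$

## 3 Long tubes

The goal of this section is Proposition 3.3, which produces paths in tubes whose aspect ratio is a large power of $\Gamma$. We use the scales

$$m=\lceil\exp(t^{1/5})\rceil,\qquad n=\lceil\exp(t^{9/20})\rceil,\qquad w=\lceil t\rceil\,n . \tag{3.1}$$

We first improve the polynomial bound (1.4). The argument is the decision tree method of [20] and [11].

**Lemma 3.1.** $p(\omega_{h_0-3\eta};S_w,B_w)\ge\Gamma^{-4}$.

*Proof.* Let $\theta_r(q)$ be the probability that $\omega_{h_0-2\eta}\cup\mathcal W_q$ joins $B_\rho$ to $S_r$, with $\theta_r=1$ for $r\le\rho$. Set $\delta=q_0/t^2$, and suppose that $\theta_{2w}(q_0)\le\delta$. Let $r=\lceil2w/\delta\rceil$, so that $t\le r\le N$, and let $q\le q_0$.

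The configuration is a function of independent variables indexed by $z$, namely $\zeta_z$ together with the wiring of $z$. The variable at $z$ affects only $B(z,3R)$.

Choose an integer $k$ uniformly in $(\rho,r]$, and explore the components in $B_r$ that meet $S_k$. This determines the crossing event. Given $k$, the variable at $z$ is revealed with probability at most $\theta_{|k-|z||}(q)$. After averaging over $k$, this probability is at most $C\delta$.

Resampling the variable at $z$ changes the outcome with probability at most twice the probability that the wiring of $z$ is pivotal. The OSSS inequality [20], [11] bounds the variance of the crossing indicator by the sum over $z$ of the products of these two probabilities. With Russo's formula, it yields

$$\theta_r(1-\theta_r)\le C\delta\,\partial_q\theta_r .$$

As $\theta_r\le1/2$, integration over $[0,q_0]$ gives $\theta_r(0)\le e^{-ct^2}$. This contradicts (1.3) and (1.4).

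Hence $\theta_{2w}(q_0)>\delta$. A union bound over $B_\rho$ gives $p(\omega_{h_0-2\eta}\cup\mathcal W_{q_0};S_{3w/2},B_{3w/2})\ge\Gamma^{-3}$. We conclude with Corollary 2.3. $\square$

The next lemma restores the probability that is lost in a gluing. We set $\Delta=Ct^{-1/10}\log\Gamma$, with $C$ large.

**Lemma 3.2.** *Let $h_0-\frac14\le h\le h_0-3\eta$. Let $T\subset D$ be rectangles such that $B_w\subset D\subset B_{N/2}$, $T\cap B_{w/2}=\emptyset$, and $T$ has diameter at least $\rho$. Then*

$$p(\omega_h\cup\mathcal W_{q_0};T,D)\ge\Gamma^{-19}\quad\Longrightarrow\quad p\big(\omega_{h-\Delta};T^{(3n)},D^{(3n)}\big)\ge\Gamma^{-8}.$$

*Proof.* We apply Corollary 2.3, then Lemma 1.4, using (1.3) to pass between $\varphi^R$ and $\varphi$. After a translation, we obtain the following with $h'=h-\Delta/2$: for each $z\in B_n$, the box $B(z,m)$ is joined to $T^{(2n)}$ in $\omega_{h'}\cap D^{(2n)}$ with probability at least $9/10$.

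Let $Y$ be the component of $T^{(2n)}$ in $(\omega_{h'}\cup T^{(2n)})\cap D^{(2n)}$. It is explored, and

$$\mathbb P[d(z,Y)>m]\le1/10\quad\text{for all } z\in B_n. \tag{3.2}$$

Let $\omega'$ be a fresh copy of $\omega_{h'}$ relative to $Y$. By Lemma 3.1, with probability at least $\Gamma^{-4}$ it contains a path $\gamma$ from $0$ to $S_n$ in $B_n$. Choose $\gamma$ as a function of $\omega'$, and mark one of its sites on each sphere $S_{3mi}$, $1\le i\le n/(3m)$.

The marked sites are independent of $Y$. By (3.2) and Markov's inequality, with probability at least $\frac45\Gamma^{-4}$ the path exists and at least half of the marked sites are within distance $m$ of $Y$.

Let $X$ be the component of $0$ in $(\omega_{h'}\cap B_n)\setminus Y^{(3R)}$. On the above event, (2.8) shows that one of two things happens.

1. The set $Y^{(3R)}$ contains $0$ or a neighbor of $X$. A single wired site then joins $0$ to $Y$, which has conditional probability at least $q_0$.
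2. The set $X$ contains at least $n/(7m)$ sites at mutual distance at least $3m$ and within distance $m$ of $Y$. Since $\log n$ is much larger than $\log^2(mt)+\log\Gamma$, Lemma 2.4 joins $X$ to $Y$ with conditional probability at least $1/2$.

Hence $p(\omega_{h'}\cup\mathcal W_{q_0};T^{(2n+1)},D^{(2n+1)})\ge\Gamma^{-7}$. Another application of Corollary 2.3 finishes the proof. $\square$

Let $i_0$ be the least integer with $2^{i_0-1}\ge\Gamma^{24}$, and set

$$\ell=2^{i_0-1}w,\qquad V=\lceil t\rceil w. \tag{3.3}$$

Note that $i_0\le40\log\Gamma$ and $\log\ell\le2t^{9/20}$.

**Proposition 3.3.** *With probability at least $\Gamma^{-8}$, a path in $\omega_{h_0-4\eta}$ joins $0$ to $\{x_1=\ell\}$ inside $[-4\ell,4\ell]\times[-V,V]^{d-1}$.*

*Proof.* Let $L_0=U_0=W_0=V_0=w$, and define

$$L_{i+1}=2L_i-4n,\quad U_{i+1}=2U_i+4n,\quad W_{i+1}=W_i+4n,\quad V_{i+1}=V_i+W_i+4n,$$

$$T_i=[L_i,U_i]\times[-W_i,W_i]^{d-1},\qquad D_i=[-U_i,U_i]\times[-V_i,V_i]^{d-1}.$$

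For $i\le i_0$, one has $2^{i-1}w\le L_i\le U_i\le2^{i+1}w$, $W_i\le2w$ and $V_i\le V$. Also $i_0\Delta\le Ct^{6/80-1/10}\le\eta$. It therefore suffices to prove that

$$p(\omega_{h_0-3\eta-i\Delta};T_i,D_i)\ge\Gamma^{-8}\quad\text{for }0\le i\le i_0. \tag{3.4}$$

For $i=0$, this follows from Lemma 3.1 and symmetry.

Assume (3.4) for some $i<i_0$, and put $h=h_0-3\eta-i\Delta$. Let $X$ be the component of $0$ in $\omega_h\cap D_i$. When $X$ meets $T_i$, choose $y\in X\cap T_i$.

By reflection symmetry, with conditional probability at least $2^{1-d}\Gamma^{-8}$ a fresh copy contains a path in $y+D_i$ from $y$ to some $y+v$, where $v\in T_i$ and $v_ky_k\le0$ for $2\le k\le d$. This path ends in $T$ and stays in $D$, where

$$T=[2L_i,2U_i]\times[-W_i,W_i]^{d-1},\qquad D=[-2U_i,2U_i]\times[-V_i-W_i,V_i+W_i]^{d-1}.$$

Wiring its last site in $X^{(3R)}$ joins $0$ to $T$. Hence

$$p\big(\omega_h\cup\mathcal W_{q_0};T,D^{(3R)}\big)\ge2^{1-d}\,\Gamma^{-16}q_0\ge\Gamma^{-19}.$$

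Lemma 3.2 now gives (3.4) for $i+1$. $\square$

## 4 Local uniqueness

In this section we prove that admissibility implies local uniqueness. A large cluster can launch so many disjoint tubes that some of them succeed, except with a tiny probability. We first use this to show that such a cluster becomes dense. Let $c_1=40d+2$.

**Lemma 4.1.** *Let $h\le h_0-4\eta$ and $x\in B_N$, and let $A$ be a deterministic set, possibly empty. Let $X_0$ and $X^*$ be the components of $x$ in*

$$(\omega_h\cup A)\cap B_{2N}\quad\text{and}\quad(\omega_h\cup A\cup\mathcal W_{c_1q_0})\cap B_{2N},$$

*respectively. Then*

$$\mathbb P\big[\operatorname{diam}X_0\ge N/10,\ \text{ and }\ d(y,X^*)>\ell\text{ for some }y\in B_{1.1N}\big]\le e^{-t^2}.$$

*Proof.* Attach to each site $c_1$ independent wiring variables of parameter $q_0$. We may assume that the site is wired in $\mathcal W_{c_1q_0}$ whenever one of them equals $1$. Fix $y\in B_{1.1N}$, and assume $\operatorname{diam}X_0\ge N/10$. We grow a set $X\subset X^*$, starting from $X_0$, and keep track of sites $x_k\in X$, starting from $x_0=x$.

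*Moves.* In a move at $x_k$, we examine a new wiring variable at each site of $X^{(3R)}\cap B(x_k,5\ell)$. We add to the configuration the boxes found wired, and replace $X$ by the new component of $x$ in $B_{2N}$. The history of the construction is an explored sequence. So at each move we have a fresh copy relative to the current set $X$.

Suppose that $X\cap B(x_k,\ell/2)$ contains $J'\ge\Gamma^{12}$ sites $a_b$, whose values in some coordinate other than the $j$-th are at mutual distance at least $10V$. Let $\ell_b\le\ell$ be positive integers, and fix a sign.

The tubes of Proposition 3.3, placed at the $a_b$ in the direction $\pm e_j$, are at mutual distance at least $8V$. Independently for each $b$, with probability at least $\Gamma^{-8}q_0=\Gamma^{-10}$, two things happen. The fresh copy contains a path in the $b$-th tube from $a_b$ to a site displaced by $\pm\ell_b$ in the $j$-th coordinate, and the last site of this path in $X^{(3R)}$ is found wired.

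Hence, except with conditional probability $\exp(-c\Gamma^2)$,

$$\begin{array}{l}\text{for at least } J'\Gamma^{-11}\text{ indices } b,\text{ the new set } X \text{ contains a site within}\\ \text{distance } V\text{ of } a_b\pm\ell_be_j,\text{ with the same } j\text{-th coordinate as } a_b\pm\ell_be_j.\end{array} \tag{4.1}$$

*Steps.* Let $J=\lceil\Gamma^{23}\rceil$, so that $\ell\ge1000\,d\,VJ$. We stop when $|x_k-y|\le\ell$. Otherwise, let $j$ be a coordinate in which $x_k$ and $y$ differ by more than $\ell$.

The connected set $X$ contains a path from $x_k$ to $S(x_k,10VJ)$. So for some $i$ it contains $J$ sites $a_1,\dots,a_J$ of $B(x_k,10VJ)$ whose $i$-th coordinates are at least $10V$ apart. Since $d\ge3$, we can choose a coordinate $j'\notin\{i,j\}$.

We make a first move, and apply (4.1) in the direction $e_{j'}$. We choose the lengths so that the $b$-th path ends with $j'$-th coordinate $(x_k)_{j'}+10V(J+b)$. The new set $X$ then contains at least $\Gamma^{12}$ sites of $B(x_k,20VJ)$ whose $j'$-th coordinates are at least $10V$ apart.

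We make a second move, and apply (4.1) to these sites, with length $\ell$, in the direction $\pm e_j$ pointing towards $y$. It yields a site $x_{k+1}\in X$ within distance $21VJ$ of $x_k\pm\ell e_j$.

*The construction can be carried out.* Each step decreases $|x_k-y|_1$ by at least $\ell/2$. So there are at most $5dN/\ell$ steps.

Apart from errors of size $21VJ$, each coordinate moves towards that of $y$ without overshooting. The errors add up to at most $N/5$. Hence all $x_k$ lie in $B_{1.3N}$, and all tubes lie in $B_{2N}$.

If a site $z$ is examined during step $k$, then $|x_k-y|_1$ is within $5d\ell$ of $|z-y|_1$. So $z$ is examined during at most $20d+1$ steps, that is, in at most $c_1$ moves. A new wiring variable is thus always available.

A union bound over the moves and over $y$ completes the proof. $\square$

**Theorem 4.2.** *If $N$ is large and $h_0$ is admissible at scale $N$, then*

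$$\mathbb P[\mathcal G_N(h_0-5\eta,\,h_0-8\eta)]\ge1-e^{-t^2/2}.$$

*Proof.* We take $D=B_{2N}$ in Proposition 2.1.

For the first requirement in $\mathcal G_N$, apply Lemma 4.1 with $h=h_0-4\eta$, $x=0$ and $A=B_{N/10}$. It shows that $X^*$ meets $S_N$ with probability at least $1-e^{-t^2}$. We then use (1.3) and Proposition 2.1 with terminals $B_{N/10}$ and $S_N$. With probability at least $1-3e^{-t^2}$, a path in $E^{\ge h_0-5\eta}$ joins $B_{N/5}$ to $S_{N/2}$.

For the second requirement, fix $x,y\in B_N$. Let the terminals be their components in $E^{\ge h_1}\cap D$, where $h_1=h_0-5\eta$. Put $h=h_0-7\eta$, and let $X^*$ and $Y^*$ be the components of $x$ and $y$ in $(\omega_h\cup\mathcal W_{c_1q_0})\cap D$.

Suppose that both terminals have diameter at least $N/10$. We discard the exceptional events in (1.3) and in Lemma 4.1 (with $A=\emptyset$). Then $Y^*$ contains a path from $y$ to $S(y,N/20)$. It therefore contains $N/(100\ell)$ sites of $B_{1.1N}$ at mutual distance at least $3\ell$, each within distance $\ell$ of $X^*$.

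The pair $(Y^*,X^*)$ is explored, and $\log^2(\ell t)\le Ct^{9/10}$. By Lemma 2.4, an additional independent $\mathcal W_{q_0}$ joins the two sets in $D$, except with probability $\exp(-\sqrt N)$. It follows that

$$\mathbb P\big[F\big(h-t^{-2},(c_1+1)q_0\big)\big]\le3e^{-t^2}.$$

Proposition 2.1 gives $\mathbb P[F(h_0-8\eta,0)]\le4e^{-t^2}$. We conclude by summing over $x$ and $y$. $\square$

## 5 Denouement

We now deduce the two main theorems. We write $\eta_N$ for $\eta$, and note that $\eta_N/\varepsilon_N\to0$.

We will use the following observation. Suppose that the translates of $\mathcal G_N(h,h')$ occur around a sequence of sites, with consecutive sites within distance $N/2$. Then the paths given by the first requirement are all joined in $E^{\ge h'}$, within distance $2N$ of these sites.

*Proof of Theorem 0.1.* By Lemma 1.2, if $h_0\in[h_*-2,h_*+2]$ is not admissible at scale $N$, there is no percolation at level $h_0+Ct^{-1/4}$. So for $h$ as in (0.3), the level $h_0=h+5\eta_N$ is admissible. Theorem 4.2 gives (0.3).

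For (0.2), we show that

$$\text{if } h\in[h_*,h_*+1]\text{ is admissible at scale } N,\text{ then } h\le h_*+c_2\eta_N. \tag{5.1}$$

Apply Theorem 4.2 around $10N$ sites, placed along a coordinate axis with spacing $\lfloor N/2\rfloor$. With probability at least $1/2$, the box $B_N$ is joined to $S_{N^2+N}$ at level $h-8\eta_N$. Hence

$$\pi_{h-8\eta_N}(N^2)\ge(2|S_N|)^{-1}\ge N^{-d}.$$

It follows that $h-8\eta_N$ is admissible at scale $N^2$. We iterate along the scales $N^{2^k}$. The losses add up to at most $C\eta_N$, so $h'=h-C\eta_N$ is admissible at every scale $N'\ge N$.

Apply Theorem 4.2 at the scales $N'=2^kN$, with $h_0=h'-5\eta_N+5\eta_{N'}$. With positive probability, all the events $\mathcal G_{2^kN}(h'-5\eta_N,h'-8\eta_N)$, $k\ge0$, occur. The paths at consecutive scales are then joined, and $E^{\ge h'-8\eta_N}$ has an infinite component. This proves (5.1).

Now let $N'=\lfloor\sqrt N\rfloor$. By (5.1), the level $h=h_*+2c_2\eta_{N'}$ is not admissible at scale $N'$. So $\pi_h(r)<r^{-d}$ for some $r\in[\log N',N']$. Lemma 1.2 with $L=N$ gives (0.2). $\square$

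*Proof of Theorem 0.2.* The lower bound uses the change of measure of [15] and [23]. The upper bound uses columns, as in [23].

*Lower bound.* Let $K^\delta$ be the closed $\delta$-neighborhood of $K$, with $\delta$ so small that $K^\delta\subset(-M,M)^d$. Let $U=(K^\delta)_N$, and

$$b=h_*+\varepsilon_{\lfloor\sqrt N\rfloor}-h_N\sim h_*-h_N .$$

Let $\widetilde{\mathbb P}$ be the law of $\varphi$ minus $b$ times the equilibrium potential of $U$. By (0.2) and a union bound over $K_N$, one has $\widetilde{\mathbb P}[\mathcal D_N^{h_N}]\to1$.

The relative entropy of $\widetilde{\mathbb P}$ with respect to $\mathbb P$ is $\frac12b^2\mathrm{cap}(U)$. The Dirichlet principle gives (see Proposition 2.4 of [15])

$$\limsup_N N^{2-d}\,\mathrm{cap}(U)\le\tfrac1d\,\mathrm{cap}_{\mathbb R^d}(K^\delta).$$

Recall that for any event $A$ with $\widetilde{\mathbb P}[A]>0$,

$$\log\mathbb P[A]\ge\log\widetilde{\mathbb P}[A]-\big(H(\widetilde{\mathbb P}|\mathbb P)+e^{-1}\big)/\widetilde{\mathbb P}[A].$$

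Since $b^2N^{d-2}\to\infty$, letting $\delta\to0$ gives the lower bound in (0.4).

*Upper bound.* In this part distances are Euclidean. Let $K'$ be a convex body with smooth boundary in the interior of $K$. Its capacity can be taken arbitrarily close to that of $K$. Its normalized equilibrium measure $\nu$ has a bounded density on $\partial K'$, and $\iint G(z-z')\,d\nu\,d\nu=1/\mathrm{cap}_{\mathbb R^d}(K')$.

Let $\delta=(t^2N^{2-d})^{1/(d-1)}$, and let $z_1,\dots,z_k$ be a maximal $\delta$-separated subset of $\partial K'$. Then $k$ is of order $N^{d-2}/t^2$. Let $\nu_i\le C/k$ be the $\nu$-measure of the Voronoi cell of $z_i$.

The $i$-th *column* consists of the sites of $B_{2MN}$ within distance $N\delta/t$ of the half-line leaving $Nz_i$ along the outer normal. The projection onto a convex set is $1$-Lipschitz. So sites $x_i,x_j$ in distinct columns satisfy

$$|x_i-x_j|\ge(1-2/t)\,N\,|z_i-z_j|. \tag{5.2}$$

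Call a column *good* if it contains a path of $\omega_{h_*-C\varepsilon_N}$ from $K_N$ to $S_{MN}$, where $C$ is a large constant. Let $L=\lfloor N^{1/d}\rfloor$. Each column contains $t^5$ parallel tubes of width $CL$, at mutual sup-distance at least $2R$.

By (0.3) at scale $L$, the observation above, and (1.3), each tube contains such a path with probability at least $1/2$. Hence the columns are independently good, each with probability at least $1-2^{-t^5}$. The probability that more than $k/t$ columns are not good is at most

$$2^k2^{-kt^4}\le\exp(-ct^2N^{d-2}),$$

which is negligible.

Suppose that at most $k/t$ columns are not good and that $\mathcal D_N^{h_N}$ occurs. Then each good column contains a site $x_i$ at which $\varphi-\varphi^R<-b'$, where $b'=h_*-C\varepsilon_N-h_N\sim h_*-h_N$. Writing $I$ for the set of good columns, we obtain

$$\sum_{i\in I}\nu_i\,(\varphi-\varphi^R)(x_i)\le-(1-C/t)\,b'. \tag{5.3}$$

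There are at most $(CN^d)^k\le\exp(CN^{d-2}/t)$ choices of $I$ and $(x_i)_{i\in I}$, and $1/t=o(b'^2)$.

For a fixed choice, the left side of (5.3) is a centered Gaussian variable. By Lemma 1.1, the diagonal terms of its variance add up to at most $C/(kR)=o(N^{2-d})$, and the off-diagonal covariances equal $g(x_i,x_j)$. By (5.2), the variance is at most

$$o(N^{2-d})+(1+o(1))\,d\,N^{2-d}\sum_{i\ne j}\nu_i\nu_j\,G(z_i-z_j)=(1+o(1))\,\frac{d\,N^{2-d}}{\mathrm{cap}_{\mathbb R^d}(K')},$$

uniformly in the choice. The last step is a Riemann sum approximation, valid because $\nu$ has a bounded density and $G$ is integrable on $\partial K'$.

A Gaussian tail bound and a union bound give the upper bound in (0.4) with $K'$ in place of $K$. Letting $\mathrm{cap}_{\mathbb R^d}(K')$ tend to $\mathrm{cap}_{\mathbb R^d}(K)$ finishes the proof. $\square$

**Remark 5.1.**

1) One cannot take $\varepsilon_N=o(N^{-(d-2)/2})$ in Theorem 0.1. A shift of that size on $B_N$ has vanishing relative entropy, so it cannot move a crossing probability from near $0$ to near $1$. The prediction of [26], established on the cable system in $d=3$ in [7], suggests that $N^{-(d-2)/2}$ is the true order for $d<6$. The logarithm in our bound comes from Lemma 1.4. Theorem 0.1 does not decide whether percolation occurs at $h_*$.

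2) The analogue of Theorem 0.1 for the vacant set of random interlacements remains open. Given a two-sided finite-range approximation, Sections 3 and 4 use the Gaussian structure only through Lemmas 1.3 and 1.4 and Proposition 2.1. The main missing ingredients are a sharp threshold estimate for the Poisson cloud of trajectories, and a substitute for the Markov property in the proof of Proposition 2.1.

3) It would be interesting to obtain near-critical versions of (0.4) for non-convex bodies, and for the other strongly correlated Gaussian fields considered in [6].

## References

[1] M. Aizenman and G. Grimmett. Strict monotonicity for critical points in percolation and ferromagnetic models. *J. Stat. Phys.* 63 (1991).

[2] R. Bauerschmidt. A simple method for finite range decomposition of quadratic forms and Gaussian fields. *Probab. Theory Relat. Fields* 157 (2013).

[3] I. Benjamini, G. Kalai and O. Schramm. First passage percolation has sublinear distance variance. *Ann. Probab.* 31 (2003).

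[4] I. Benjamini and V. Tassion. Homogenization via sprinkling. *Ann. Inst. H. Poincaré Probab. Stat.* 53 (2017).

[5] S. Chatterjee. *Superconcentration and Related Topics.* Springer, 2014.

[6] A. Chiarini, S. Muirhead and M. Nitzschner. Minimal surfaces and disconnection in strongly correlated percolation models. arXiv:2612.04062.

[7] A. Drewitz, A. Prévost and P.-F. Rodriguez. Critical exponents for a percolation model on transient graphs. *Invent. Math.* 232 (2023).

[8] H. Duminil-Copin, S. Goswami, P.-F. Rodriguez and F. Severo. Equality of critical parameters for percolation of Gaussian free field level sets. *Duke Math. J.* 172 (2023).

[9] H. Duminil-Copin, S. Goswami, P.-F. Rodriguez, F. Severo and A. Teixeira. Phase transition for the vacant set of random walk and random interlacements. arXiv:2308.07919.

[10] H. Duminil-Copin, G. Kozma and V. Tassion. Upper bounds on the percolation correlation length. In *In and Out of Equilibrium 3*, Birkhäuser, 2021.

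[11] H. Duminil-Copin, A. Raoufi and V. Tassion. Exponential decay of connection probabilities for subcritical Voronoi percolation in $\mathbb R^d$. *Probab. Theory Relat. Fields* 173 (2019).

[12] P. Easo and T. Hutchcroft. The critical percolation probability is local. arXiv:2310.10983.

[13] S. Goswami, P.-F. Rodriguez and Y. Shulzhenko. Strong local uniqueness for the vacant set of random interlacements. arXiv:2503.14497.

[14] G. Grimmett and J. Marstrand. The supercritical phase of percolation is well behaved. *Proc. Roy. Soc. London A* 430 (1990).

[15] X. Li and A.-S. Sznitman. A lower bound for disconnection by random interlacements. *Electron. J. Probab.* 19 (2014).

[16] S. Muirhead. Percolation of strongly correlated Gaussian fields II. Sharpness of the phase transition. arXiv:2206.10724.

[17] S. Muirhead, A. Rivera and H. Vanneuville. The phase transition for planar Gaussian percolation models without FKG. *Ann. Probab.* 51 (2023).

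[18] M. Nitzschner. Disconnection by level sets of the discrete Gaussian free field and entropic repulsion. *Electron. J. Probab.* 23 (2018).

[19] M. Nitzschner and A.-S. Sznitman. Solidification of porous interfaces and disconnection. *J. Eur. Math. Soc.* 22 (2020).

[20] R. O'Donnell, M. Saks, O. Schramm and R. Servedio. Every decision tree has an influential variable. *Proc. FOCS*, 2005.

[21] L. Pitt. Positively correlated normal variables are associated. *Ann. Probab.* 10 (1982).

[22] P.-F. Rodriguez and A.-S. Sznitman. Phase transition and level-set percolation for the Gaussian free field. *Comm. Math. Phys.* 320 (2013).

[23] A.-S. Sznitman. Disconnection and level-set percolation for the Gaussian free field. *J. Math. Soc. Japan* 67 (2015).

[24] A.-S. Sznitman. Disconnection, random walks, and random interlacements. *Probab. Theory Relat. Fields* 167 (2017).

[25] M. Talagrand. On Russo's approximate zero-one law. *Ann. Probab.* 22 (1994).

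[26] A. Weinrib. Long-range correlated percolation. *Phys. Rev. B* 29 (1984).
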